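\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ed}{\mathrm{ed}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Qa}{Q_{\mathrm{all}}}
\newcommand{\Qf}{Q_{\mathrm{fix}}}
\newcommand{\Qt}{Q_{\mathrm{two}}}

\title{The sharp exponent for testing all properties of planar graphs,\\ and why isomorphism is quadratically easier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

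\begin{abstract}
Basu, Kumar and Seshadhri showed that every property of bounded degree planar graphs is testable with $\exp(O(\eps^{-2}))$ queries, and that testing isomorphism to a fixed planar graph can take $\exp(\Omega(\eps^{-2}))$ queries. We close the gap in the exponent. For every degree bound $d\ge3$ there is a constant $c_d>0$ such that, for large graphs, the hardest planar property has query complexity $\exp((c_d+o(1))\eps^{-2})$. Isomorphism turns out not to be the hardest property. Its constant is exactly $c_d/2$ when one graph is fixed, and exactly $2c_d/3$ when both are unknown. We also find the dependence on the degree: $c_d=\Theta(1/d)$.

All three complexities are governed by the number of edges one must delete from a planar graph to leave few isomorphism types of components. The main technical result is that this quantity obeys an exact scaling law. Its proof uses a circle packing to enlarge a planar graph while preserving both its cuts and its entropy per vertex.
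\end{abstract}

\section{Introduction}\label{sec:intro}

We work in the bounded degree model of Goldreich and Ron~\cite{GR02}. The input is a graph on $n$ vertices with maximum degree at most $d\ge 3$, and a query reveals one entry of one adjacency list. Let $\ed(G,H)$ be the least number of edge insertions and deletions that turn $G$ into a graph isomorphic to $H$. The two graphs are \emph{$\eps$-far} if $\ed(G,H)>\eps dn$. A \emph{planar property} $\Pi$ is an isomorphism-closed set of $n$-vertex planar graphs of degree at most $d$. A tester must, with probability at least $2/3$, accept members of $\Pi$ and reject graphs that are $\eps$-far from every member. The input is not promised to be planar.

Newman and Sohler~\cite{NS13} proved that every planar property can be tested with a number of queries independent of $n$. Basu, Kumar and Seshadhri~\cite{BKS22} gave the upper bound $\poly(d)\exp(O(\eps^{-2}))$, and the lower bound $\exp(\Omega(\eps^{-2}))$ for testing isomorphism to a fixed graph. The constants in these exponents are unrelated, so the bounds agree only up to an unspecified power. Is there a right constant? Is isomorphism really as hard as every other property? And how does the exponent depend on $d$?

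We answer these questions. Consider three query complexities, each a function of $d$, $\eps$ and $n$.
\begin{itemize}
\item $\Qa$ is the largest complexity of testing a planar property.
\item $\Qf$ is the largest complexity of testing isomorphism to a fixed planar graph $H$.
\item $\Qt$ is the complexity of the following problem: given query access to two graphs, accept if they are isomorphic and planar, and reject if they are $\eps$-far.
\end{itemize}
``Large $n$'' always means large in terms of $d$ and $\eps$.

\begin{theorem}\label{thm:main}
For every $d\ge3$ there is a constant $c_d>0$ such that, as $\eps\to0$ and for all large $n$,
\[
\Qa=\exp\Big(\frac{c_d+o(1)}{\eps^2}\Big),\qquad
\Qt=\exp\Big(\frac{2c_d/3+o(1)}{\eps^2}\Big),\qquad
\Qf=\exp\Big(\frac{c_d/2+o(1)}{\eps^2}\Big).
\]
The upper bound on $\Qa$ holds for every $n$.
\end{theorem}

In particular $\Qf=\Qa^{1/2+o(1)}$. A hardest property has a simple form: for suitable $m,b,K$, it says that the planar graph has at least $m$ edges, and that its components have at most $b$ vertices and fall into at most $K$ isomorphism classes.

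The next theorem improves the exponent of~\cite{BKS22} by a factor of $d$ and shows that this is optimal. Its constants are absolute.

\begin{theorem}\label{thm:degree}
For all $d,\eps,n$ we have $\Qa\le\poly(d/\eps)\exp(O(1/(d\eps^2)))$. There is $a>0$ such that $\Qf\ge\exp(\Omega(1/(d\eps^2)))$ whenever $\eps\le a/(d\log d)$ and $n$ is large. Hence $c_d=\Theta(1/d)$.
\end{theorem}

No two planar graphs are $(6/d)$-far, so this range of $\eps$ is within a factor $O(\log d)$ of the full range of interest.

\medskip\noindent{\bf The constant.}
A \emph{cut} of a graph $G$ is any set $F$ of edges. Its \emph{rate} is $|F|/|V(G)|$, and its \emph{pieces} are the components of $G-F$. A \emph{type} is an isomorphism class. Define
\[
D(R)=\sup_G\ \min\{\text{rate of }F:\ \text{the pieces of $F$ have at most $e^R$ types}\},
\]
where $G$ ranges over planar graphs of degree at most $d$. Our main technical result is a scaling law for $D$.

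\begin{theorem}\label{thm:limit}
For every $d\ge3$ the limit $\gamma_d=\lim_{R\to\infty}\sqrt R\,D(R)$ exists, and $\gamma_d=\Theta(\sqrt d)$. Moreover, there are sets $\cD_R$ of at most $e^R$ types such that every planar graph of degree at most $d$ has a cut of rate at most $(\gamma_d+o(1))/\sqrt R$ with all pieces in $\cD_R$.
\end{theorem}

The constant of Theorem~\ref{thm:main} is $c_d=4\gamma_d^2/d^2$. We do not determine its numerical value, and our upper bounds on $\Qf$ and $\Qt$ are proved only for large $n$.

\subsection{Main ideas}

The testers of~\cite{NS13,BKS22} cut the input into small pieces and learn the distribution of their types. For a sharp bound one must minimize the number of types directly, and not the size of the pieces. Two graphs with equally many edges are within $\eps dn$ edits exactly when deleting $\eps dn/2$ edges from each can make them isomorphic. So the relevant number of types is $K=e^R$, where $D(R)\approx\eps d/2$. Learning, closeness testing and identity testing of distributions then give upper bounds of about $K$, $K^{2/3}$ and $K^{1/2}$.

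For the lower bounds, we start from a graph that nearly attains $D(R)$ and resample its components. The edits allowed in a component are so few that they multiply the number of types by only $e^{o(R)}$. Hence a graph with noticeably fewer than $K$ types cannot be edited into the original one. No constant factor is lost in this argument.

The main difficulty is to show that $\sqrt R\,D(R)$ converges. Given a planar graph $X$, we build a planar graph with about $L^2$ times as many vertices and $L^2$ times the entropy, whose cuts are $L$ times as large. A good cut of the large graph then yields a good cut of $X$. Subdividing $X$ would scale its cuts but add no entropy. Instead, we draw $X$ by a circle packing and lay a fine grid over it. At a suitable scale, each of a finite list of maximum flows is nearly uniform on a typical square. We replace each square by an $L\times L$ array of independent random graphs that carry the same flows. Uniformity lets the flows pass from one to the next. Two coarser grids deal with what flows do not certify, namely cuts that shave off small sets, and places where three pieces meet.

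\subsection{Related work}

Benjamini, Schramm and Shapira~\cite{BSS08} proved that minor-closed properties are testable. Partition oracles were introduced by Hassidim, Kelner, Nguyen and Onak~\cite{HKNO}, and made efficient by Levi and Ron~\cite{LR15} and by Kumar, Seshadhri and Stolman~\cite{KSS21}. Our testers follow the outline of~\cite{NS13,BKS22}.

Resampling components to obtain a lower bound is also the approach of~\cite{BKS22}, but we use none of their lemmas.\footnote{Theorem 4.1 of the arXiv version of~\cite{BKS22} asserts that there are $\exp(\Omega(s^2))$ bounded degree planar graphs on $s^2$ vertices that are pairwise $0.02$-far. For unlabeled graphs and large $s$ this cannot hold: by Facts~\ref{fact:count} and~\ref{fact:sep} and Claim~\ref{clm:close}, such a family has bounded size. Their lower bound is nevertheless true, as \S\ref{sec:lower} and \S\ref{sec:family} show.} Goldreich~\cite{Gol19} related isomorphism testing to distribution testing for graphs with polylogarithmic components, and obtained the bounds $\widetilde\Theta(n^{1/2})$ and $\widetilde\Theta(n^{2/3})$ for constant $\eps$. The exponents $1/2$ and $2/3$ have the same origin here. Our hard distributions adapt the moment matching of~\cite{RRSS09} and the masking by heavy elements of~\cite{BFRSW13,Val11}.

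The use of circle packings to find short cuts goes back to~\cite{MTTV97}. Finding a scale at which a function is nearly affine, and then repeating the small picture periodically, are standard ideas in analysis; see~\cite{Dor85,FM92}.

\section{Upper bounds through dictionaries}\label{sec:upper}

From now on a \emph{graph} is simple and has degree at most $d$; multigraphs have neither restriction. We write $|G|$ for the number of vertices and $\partial S$ for the set of edges leaving $S$. Logarithms are natural. Put
\[
\eta=\eps d/2 ,
\]
so that $\eps$-far means more than $2\eta n$ edits. We use the following known results.

\begin{fact}[\cite{Tur84}]\label{fact:count}
There is an absolute constant $\beta$ such that the planar graphs on at most $m$ vertices have at most $e^{\beta m}$ types.
\end{fact}

\begin{fact}\label{fact:sep}
For $b\ge1$, every planar graph has a cut of rate $O(\sqrt{d/b})$ whose pieces have at most $b$ vertices.
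\end{fact}

Indeed, an $m$-vertex planar graph has a cut of $O(\sqrt{dm})$ edges whose pieces have at most $2m/3$ vertices~\cite{DDSV93}. Applying this recursively charges each vertex a geometric series. The two facts give $D(R)=O(\sqrt{d/R})$.

\begin{theorem}[\cite{KSS19,KSS21}]\label{thm:kss}
Planarity is testable with $\poly(d/\eps)$ queries. For each $\alpha>0$ there is a partition oracle with the following guarantees. For every graph $G$ and random seed, it returns the part containing a given vertex in a partition of $V(G)$ that depends only on $G$ and the seed. The parts are connected, and both their sizes and the number of queries per call are $\poly(d/\alpha)$. If $G$ is planar, then with probability at least $2/3$ at most $\alpha n$ edges join different parts.
\end{theorem}

By trying $O(\log(1/\alpha))$ seeds, estimating their cuts by sampling and keeping the best, we may assume instead that the \emph{expected} number of such edges is at most $\alpha n$.

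\begin{theorem}\label{thm:dist}
A distribution on $K$ points can be learned to $\ell_1$-error $\tau$ from $O(K/\tau^2)$ samples. Equality of two such distributions can be distinguished from $\ell_1$-distance above $\tau$ with $O(K^{1/2}/\tau^2)$ samples if one of them is known~\cite{VV17}, and with $O(K^{2/3}/\tau^2)$ samples if neither is~\cite{CDVV14}.
\end{theorem}

\subsection{Testers from type distributions}

Let $\mu(G)$ be the distribution of the type of the component containing a uniformly random vertex of $G$. For a distribution $p$ on types let $\rho(p)=\sum_P p(P)|E(P)|/|P|$. Thus $|E(G)|=\rho(\mu(G))|G|$.

\begin{claim}\label{clm:close}
Let $G_1,H_1$ be spanning subgraphs of $n$-vertex graphs $G,H$, with $\|\mu(G_1)-\mu(H_1)\|_1\le\tau$. Then
$\ed(G,H)\le 2|E(H)\setminus E(H_1)|+|E(G)|-|E(H)|+\tau dn$.
\end{claim}

\begin{proof}
Pair off isomorphic components of $G_1$ and $H_1$ for as long as possible. The unpaired components of $H_1$ have at most $\tau n/2$ vertices. So $G$ and $H$ have a common subgraph $J$ with at least $|E(H_1)|-\tau dn/4$ edges. Now use $\ed(G,H)\le|E(G)|+|E(H)|-2|E(J)|$.
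\end{proof}

\begin{lemma}\label{lem:upper}
Let $0<\delta<1/10$. Let $\cD$ be a set of $K$ types such that every planar graph has a cut of rate at most $(1-4\delta)\eta$ with all pieces in $\cD$. Then, up to factors $\poly(d/(\delta\eps))$, we have $\Qa\le K$ for all $n$, and $\Qt\le K^{2/3}$ and $\Qf\le K^{1/2}$ for large $n$.
\end{lemma}

\begin{proof}
For any graph $G$, define a random spanning subgraph $G_0$ as follows. Relabel the vertices at random and sort the adjacency lists by the new labels. Run the partition oracle with $\alpha=\delta\eta/10$, and let $b$ bound its part sizes. Delete the edges between parts. Cut each planar part into members of $\cD$, at rate at most $(1-4\delta)\eta$, by a fixed rule. Cut each nonplanar part into single vertices, which necessarily belong to $\cD$.

The component of any vertex in $G_0$ can be found with $\poly(d/(\delta\eps))$ queries. If $G$ is planar, at most $(1-3\delta)\eta n$ edges are deleted, both in expectation and with probability at least $0.9$. Put $\tau=\delta\eps/20$, so that $\tau dn=\delta\eta n/10$.

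\smallskip\noindent{\bf All properties.}
Fix one outcome $G_0$. Compute an estimate $\hat\mu$ of $\mu(G_0)$ to within $\tau$, and an estimate $\hat m$ of $|E(G)|$ to within $\tau dn$. Accept if some $H\in\Pi$ has a spanning subgraph $H_1$ with
\[
|E(H)\setminus E(H_1)|\le(1-3\delta)\eta n,\qquad \|\mu(H_1)-\hat\mu\|_1\le\tau,\qquad \big||E(H)|-\hat m\big|\le\tau dn .
\]
Suppose the estimates are accurate. If $G\in\Pi$, then $H=G$ and $H_1=G_0$ qualify with probability at least $0.9$. If any $H$ qualifies, Claim~\ref{clm:close} gives $\ed(G,H)\le2(1-3\delta)\eta n+4\tau dn\le2\eta n$.

\smallskip\noindent{\bf Isomorphism.}
The distribution $\bar\mu_G=\E\,\mu(G_0)$ depends only on the type of $G$. We can sample from it by drawing a fresh $G_0$ each time. The tester for $G$ and $H$ does the following.
\begin{enumerate}
\item Test each unknown graph for planarity, with parameter $\eps'=\tau/(10db)$.
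\item Estimate $|E(G)|$, $|E(H)|$ and $|E(H)|-\rho(\bar\mu_H)n$ to within $\tau dn$. Reject if the first two estimates differ by more than $2\tau dn$, or if the third exceeds $(1-2\delta)\eta n$.
\item Test $\bar\mu_G=\bar\mu_H$ against $\|\bar\mu_G-\bar\mu_H\|_1>\tau$.
\end{enumerate}
Theorem~\ref{thm:dist} gives the query bounds, and isomorphic planar graphs pass.

For soundness, we first show that a large graph $G$ that is not $\eps'$-far from planar has a spanning subgraph $G_1$ with $\|\mu(G_1)-\bar\mu_G\|_1\le\tau$. By Fact~\ref{fact:sep}, split $V(G)$ into clusters of size at most $b'$, independent of $n$, with at most $2\eps'dn$ edges between clusters. For each cluster, draw an independent copy of $G_0$ and keep its components that lie inside the cluster. Make all other vertices isolated, and call the result $G_1$. In any outcome $G_0$, the components meeting two clusters cover at most $2\eps'dbn=\tau n/5$ vertices. Hence $\|\E\,\mu(G_1)-\bar\mu_G\|_1\le2\tau/5$. Each coordinate of $\mu(G_1)$ has variance at most $b'/n$, so for large $n$ some outcome is as required.

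Suppose the tester accepts and none of its steps errs. Choose $G_1$ and $H_1$ as above. Then $\|\mu(G_1)-\mu(H_1)\|_1\le3\tau$, the edge counts of $G$ and $H$ differ by at most $4\tau dn$, and $|E(H)\setminus E(H_1)|\le(1-2\delta)\eta n+2\tau dn$. By Claim~\ref{clm:close}, $\ed(G,H)\le2(1-2\delta)\eta n+11\tau dn\le2\eta n$.
\end{proof}

\section{Lower bounds through incompressible graphs}\label{sec:lower}

\begin{lemma}\label{lem:lower}
For $0<\delta<1/10$ and $a>0$ there is $\eta_0>0$, independent of $d$, with the following property. Suppose $\eta\le\eta_0$, $R\ge ad/\eta^2$ and $D(R)>(1+4\delta)\eta$. Then for large $n$,
\[
\Qa\ge e^{(1-3\delta)R},\qquad \Qt\ge e^{2(1-3\delta)R/3},\qquad \Qf\ge e^{(1-3\delta)R/2}.
\]
\end{lemma}

In this section $o(\cdot)$ refers to $\eta\to0$, uniformly in $d$. Take a graph witnessing the bound on $D(R)$, and apply Fact~\ref{fact:sep} with rate $\delta\eta$. We obtain a planar graph $G^*$ whose components have at most $b=O_{\delta,a}(R)$ vertices, such that
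\begin{equation}\label{eq:hard}
\text{every cut of $G^*$ of rate at most $(1+3\delta)\eta$ leaves more than $e^R$ types.}
\end{equation}
Put $\nu=\mu(G^*)$ and $K=\lfloor e^{(1-\delta)R}\rfloor$. Let $\Pi$ consist of the planar graphs with at least $(\rho(\nu)-\delta\eta)n$ edges whose components have at most $b$ vertices and at most $K$ types.

For a distribution $p$ on the support of $\nu$, let $G_p$ consist of $\lfloor p(P)n/|P|\rfloor$ copies of each $P$, padded to $n$ vertices with isolated vertices. Call $p$ \emph{balanced} if $|\rho(p)-\rho(\nu)|\le\delta\eta/2$.

\begin{claim}\label{clm:far}
Let $p$ be balanced and $n$ large. If $p$ is supported on fewer than $K$ types, then $G_p\in\Pi$. If $p\ge(1-\delta)\nu$ pointwise, then $G_p$ is $\eps$-far from $\Pi$.
\end{claim}

\begin{proof}
The first statement is immediate. For the second, suppose $\ed(G_p,A)\le2\eta n$ with $A\in\Pi$. Then one graph $J$ arises both by deleting $x$ edges from $G_p$ and by deleting $y$ edges from $A$, where $x+y\le2\eta n$. Comparing edge counts gives $x-y\le2\delta\eta n$, so $x\le(1+\delta)\eta n$.

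Consider the components $P$ of $A$ that lose at most $\sqrt\eta\,|P|$ edges. Each has at most $3b$ edges, so together they contribute at most $Kb\,(3e/\sqrt\eta)^{\sqrt\eta\,b}=Ke^{o(R)}$ types to $J$. The other components of $A$ cover at most $2\sqrt\eta\,n$ vertices. Cut this part of $J$ into pieces of at most $R/(2\beta)$ vertices. This costs $O(\sqrt\eta\,n\sqrt{d/R})=o(\eta n)$ edges and leaves at most $e^{R/2}$ types there.

Thus $G_p$ has a cut of rate $(1+\delta+o(1))\eta$ or less that leaves at most $e^R$ types. But $G_p$ contains $\lfloor(1-\delta)n/|G^*|\rfloor$ disjoint copies of $G^*$, each a union of components. On one of them the cut has rate at most $(1+3\delta)\eta$, contradicting~\eqref{eq:hard}.
\end{proof}

\subsection{The distinguishing problems}

Label $G_p$ uniformly at random, and reveal a whole component whenever one of its vertices is queried. A query outside the revealed components hits a uniformly random unrevealed vertex. So $q$ queries can be simulated from $q$ independent samples of $p$, with an error that vanishes as $n\to\infty$, uniformly in $p$. It therefore suffices to construct random YES and NO distributions whose samples are indistinguishable.

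Let $\nu_u$ be the empirical distribution of $u$ independent draws from $\nu$, which we call its \emph{atoms}, and let $\nu_\infty=\nu$. For each random $p$ below, $\rho(p)$ is an average of independent variables in $[0,3]$ with mean $\rho(\nu)$, in which every nonconstant variable has weight $e^{-\Omega(R)}$. By Chebyshev's inequality, $p$ is balanced with probability $1-o(1)$.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
In each case let $q$ be the claimed bound.

\smallskip\noindent{\bf One fixed graph.}
Take $H=G_\nu$. The YES distribution is $\nu$ and the NO distribution is $\nu_{K-1}$. By Claim~\ref{clm:far}, the NO graph is $\eps$-far from $H$ with probability $1-o(1)$. Unless an atom is drawn twice, $q$ samples from $\nu_{K-1}$ are independent draws from $\nu$. A repetition has probability $O(q^2/K)=o(1)$.

\smallskip\noindent{\bf The property $\Pi$.}
Let $r=\lceil1/\delta\rceil$. For an integer $\Lambda\ge2$ put $x_j=\Lambda^{-j}$, $1\le j\le r$. Every polynomial $f$ of degree less than $r$ satisfies
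\[
f(0)=\sum_j\ell_jf(x_j),\qquad \ell_j=\prod_{i\ne j}\frac{x_i}{x_i-x_j}.
\]
As $\Lambda\to\infty$ we have $\ell_r\to1$, and $\ell_j\to0$ for $j<r$. Move the terms with $\ell_j<0$ to the left side and normalize. For a suitable $\Lambda=\Lambda(\delta)$, this gives two laws for a random variable $u$ under which $1/u$ has the same moments of order less than $r$. Under the YES law $u\le\Lambda^r$ always. Under the NO law $u=\infty$ with probability at least $1-\delta/2$.

Let $g=\lfloor K/(2\Lambda^r)\rfloor$, and let $p$ be the average of $g$ independent \emph{groups}, each distributed as $\nu_u$ with its own random $u$. By Claim~\ref{clm:far}, with probability $1-o(1)$ the graph $G_p$ is in $\Pi$ in the YES case and $\eps$-far from $\Pi$ in the NO case.

Some group receives more than $r$ of the $q$ samples with probability at most $q^{r+1}/g^r=o(1)$. Consider a group that receives $j\le r$ samples. Their law is determined by the law of the partition recording which of them come from the same atom. Given $u$, a partition with $i$ blocks has probability $u^{-(j-i)}\prod_{l<i}(1-l/u)$. This is a polynomial of degree less than $r$ in $1/u$, and it is also correct for $u=\infty$. So its expectation is the same in the two cases.

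\smallskip\noindent{\bf Two unknown graphs.}
Put $m=10q$ and $z=2m/K=o(1)$. Let the measure $\sigma$ consist of $\Poi(\delta m/2)$ independent draws from $\nu$, each of mass $1$. Let $\sigma'$ consist of $\Poi(K/2)$ such draws, each of mass $z$. The first distribution is the normalization of $\sigma+m\nu$. The second is the same in the YES case, and is the normalization of $\sigma+\sigma'$ in the NO case. By Claim~\ref{clm:far}, the NO graphs are $\eps$-far with probability $1-o(1)$.

Give the distinguisher Poisson samples whose intensities are the two unnormalized measures. With probability $1-o(1)$ it receives at least $q$ samples from each distribution. Call each atom of $\sigma$ or $\sigma'$, and each sample generated by $m\nu$, an \emph{item}. For $(i,j)\ne(0,0)$, count the items seen $i$ times in the first sample and $j$ times in the second. These counts are independent Poisson variables, and given the counts, the items carry independent draws from $\nu$.

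The means of the counts agree in the two cases unless $i=0$. For $i=0$, the measure $\sigma$ contributes $\delta m/(2e^2j!)$ in both cases. The remaining contribution is $m\mathbf 1_{j=1}$ in the YES case and $me^{-z}z^{j-1}/j!$ in the NO case, and these differ by at most $mz/j!$. The Kullback--Leibler divergence of $\Poi(x)$ from $\Poi(y)$ is at most $(x-y)^2/y$. So the total divergence is $O(mz^2/\delta)=O(q^3/(\delta K^2))=o(1)$.
\end{proof}

\section{An incompressible family of planar graphs}\label{sec:family}

The \emph{wall of order $s$} is obtained from the $s\times s$ grid by splitting each vertex into two adjacent vertices. One keeps the edges going left and up, and the other keeps those going right and down. The wall is planar and has degree at most $3$. It has $s$ disjoint row paths, which cover its vertices, and $s$ disjoint column paths. Every row meets every column.

\begin{theorem}\label{thm:family}
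There are absolute constants $a_1,a_2>0$ such that $D(R)\ge a_1\sqrt{d/R}$ whenever $R\ge a_2d\log^2d$.
\end{theorem}

\begin{proof}
Let $t=\lfloor d/3\rfloor$ and $s=\lceil\sqrt{2R/t}\,\rceil$. Replace each edge of the wall of order $s$ by $t$ paths of length two. In each row choose one edge, and hang a path of $s$ new vertices from each of its $t$ midpoints. Finally, give each of these $ts^2$ new vertices a leaf or not. This defines $2^{ts^2}$ planar graphs of degree at most $d$, each with at most $7ts^2$ vertices.

Each of the $ts$ hanging trees is specified by an oriented bridge, and its pattern of leaves is determined by the number of vertices at each depth. So at most $(14ts^2)^{ts}$ of the graphs have the same type. For large $a_2$ there are thus at least $e^{0.6ts^2}$ types. Let $G$ be the disjoint union of one graph of each type.

Let $\alpha$ be a small absolute constant, and take a cut of $G$ of rate at most $\alpha/(14s)$. At least half of the components lose at most $\alpha ts$ edges. In such a component, at most $\alpha s$ edges of the wall have all $t$ of their paths cut. So all but $\alpha s$ rows and $\alpha s$ columns remain connected, and they lie in a single piece. This piece misses only $O(\alpha ts^2)$ vertices: those in or attached to the broken rows, and at most $2s+1$ more for each cut edge.

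The type of the component is determined by this piece, the planar graph left on the other vertices, and the cut edges. By Fact~\ref{fact:count}, a given type of piece therefore arises in this way from at most $\exp(O(\alpha ts^2)+O(\alpha ts\log(ts)))\le e^{0.05ts^2}$ components. So the cut leaves more than $e^{ts^2/2}\ge e^R$ types. Hence $D(R)\ge\alpha/(14s)=\Omega(\sqrt{d/R})$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:degree}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Theorem~\ref{thm:limit}, which is proved in \S\ref{sec:limit}. Fix $\delta\in(0,1/10)$ and let $\eps$ be small. For $R=\gamma_d^2/((1-5\delta)\eta)^2$, the set $\cD_R$ satisfies the hypothesis of Lemma~\ref{lem:upper}. For $R=\gamma_d^2/((1+5\delta)\eta)^2$, we have $D(R)>(1+4\delta)\eta$, so Lemma~\ref{lem:lower} applies. Since $\delta$ is arbitrary and $\gamma_d^2/\eta^2=(4\gamma_d^2/d^2)\eps^{-2}$, the theorem holds with $c_d=4\gamma_d^2/d^2$.
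\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Take $\delta=1/20$ and note that $d/\eta^2=4/(d\eps^2)$. For the upper bound, apply Lemma~\ref{lem:upper} to the set of all connected planar graphs on $O(1+d/\eta^2)$ vertices, using Facts~\ref{fact:count} and~\ref{fact:sep}. For the lower bound, let $R=a_1^2d/(4\eta^2)$. If $\eta\log d$ is small enough, Theorem~\ref{thm:family} gives $D(R)\ge2\eta$, and Lemma~\ref{lem:lower} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

Fix $d$ and put $\gamma=\liminf_{R\to\infty}\sqrt R\,D(R)$. By \S\ref{sec:upper} and Theorem~\ref{thm:family}, $\gamma=\Theta(\sqrt d)$. Fix a small $\delta>0$, let $R$ be large in terms of $d$ and $\delta$, and set
\[
k=\lceil\delta^{-4}\rceil,\qquad \psi=k^2/\sqrt R .
\]
From now on $O(\cdot)$ may depend on $d$, and $O_\delta(\cdot)$ on $d$ and $\delta$.

\begin{definition}
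A \emph{core} is a planar graph on $N$ vertices, with $\delta R\le N\le R/\delta^2$, in which every set $S$ of at most $N/2$ vertices has $|\partial S|\ge\delta|S|/\sqrt R$.
\end{definition}

\begin{lemma}\label{lem:core}
There is a set of at most $e^{(1+O(\delta))R}$ types such that every core has a cut of rate at most $(\gamma+O(\delta))/\sqrt R$ with all pieces in this set.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:limit} from Lemma~\ref{lem:core}]
Cut a given planar graph into pieces of at most $R/\delta^2$ vertices, at rate $O(\delta/\sqrt R)$. While some piece with at least $\delta R$ vertices is not a core, delete $\partial S$ for a violating set $S$, and charge $\delta/\sqrt R$ to each vertex of $S$. The piece containing a charged vertex at least halves, so each vertex is charged $O(\log(1/\delta))$ times. Now apply the lemma to the cores. The other pieces have at most $e^{\beta\delta R}$ possible types.

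Thus one set of $e^{(1+O(\delta))R}$ types serves all planar graphs, at rate $(\gamma+O(\delta\log(1/\delta)))/\sqrt R$. This holds for every small $\delta$ and all large $R$, which proves the theorem.
\end{proof}

It remains to prove Lemma~\ref{lem:core}. Fix a core $X$ on $N$ vertices, and note that $N/k\le\delta^2R$. We will describe cuts by \emph{labelings} of the vertices. The \emph{cost} of a labeling is the number of \emph{bichromatic} edges, those whose ends have different labels.

\subsection{Grids over a circle packing}

By Koebe's theorem~\cite{Koe36}, the vertices of $X$ can be represented by discs with disjoint interiors so that adjacent vertices have tangent discs. Place each vertex at the center of its disc and draw the edges straight. Each edge lies in the union of two discs, and a chord of a disc crosses at most $d$ edges. Translate and scale so that the unit disc is a smallest closed disc containing at least $N/2$ vertices.

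\begin{claim}\label{clm:spread}
For each $\theta>0$ there is $r(\theta)\in(0,1)$, depending only on $\theta,d,\delta$, such that the following holds for large $R$. Every disc of radius $r(\theta)$ contains at most $\theta N$ vertices, and at most $\theta N$ vertices lie farther than $1/r(\theta)$ from the origin.
\end{claim}

\begin{proof}
Fix a point $z$, a radius $a$ and an integer $J$. One of the annuli $\{\lambda\le|x-z|<2\lambda\}$, for $\lambda=a,2a,\dots,2^{J-1}a$, contains at most $N/J$ vertices. Draw a circle about $z$ with radius uniform in $[5\lambda/4,7\lambda/4]$. By comparing areas, it meets only $O(1)$ discs of radius at least $\lambda/4$. A smaller disc, of radius $r_v$, is met with probability at most $4r_v/\lambda$, and only if its center is in the annulus. These radii satisfy $\sum r_v^2\le9\lambda^2$. By Cauchy--Schwarz, some such circle meets $O(\sqrt{N/J}+1)$ discs.

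The set $S$ of vertices inside this circle has $|\partial S|=O(\sqrt{N/J}+1)$. For a suitable $J$, the definition of a core gives $\min(|S|,N-|S|)\le\sqrt R\,|\partial S|/\delta\le\theta N$. Put $r(\theta)=2^{-J}$. If $a=r(\theta)$, the circle has radius less than $1$, so $|S|<N/2$; this proves the first statement. If $a=1$ and $z=0$, then $|S|\ge N/2$; this proves the second.
\end{proof}

Put $h_1=r(k^{-7})$ and let $\Omega$ be the disc of radius $3/h_1$ about the origin. A \emph{random grid of mesh $h$} is a uniformly shifted tiling of the plane by axis-parallel squares of side $h$. We consider only its squares inside $\Omega$, and we ignore degeneracies of probability zero. Divide each side of a square into $k$ equal segments, called \emph{gates}. Let $\deg(p)$ be the number of edges crossing the gate $p$, and let $\per(Q)$ be the sum of $\deg(p)$ over the $4k$ gates of the square $Q$.

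Let $\varphi$ be an antisymmetric function on oriented edges with $|\varphi|\le1$. For an oriented segment $I$, let $\varphi(I)$ be the sum of $\varphi$ over the edges crossing $I$, oriented from left to right. For a vector $v$, put $\Delta_v\varphi(x)=\varphi([x,x+v])-\varphi([x-v,x])$.

\begin{claim}\label{clm:grid}
(a) A random grid of mesh $h$ satisfies $\E\sum_p\deg(p)^2=O(N/k)+O_{\delta,h}(1)$.

(b) Let $u\in\{(1,0),(0,1),(1,1)\}$ and $s_j=2^{-j}s_0$. Then
\[
\sum_{j=1}^Js_j^{-2}\int_\Omega(\Delta_{s_ju}\varphi(x))^2\,dx=O(N)+O_{\delta,s_J}(1).
\]
\end{claim}

\begin{proof}
Fix a direction. For $x$ inside a disc, let $c(x)$ be the chord through $x$ in that direction, and put $g(x)=d/\mathrm{length}(c(x))$. Put $g=0$ elsewhere. A disc of radius $r$ contributes $d^2\int_{-r}^rdy/(2\sqrt{r^2-y^2})=\pi d^2/2$ to $\|g\|_2^2$. So $\|g\|_2^2=O(N)$.

(a) A gate $p$ in this direction contains all but at most two of the chords that it meets. Hence $\deg(p)\le\int_pg+2d$, and $\deg(p)^2\le(2h/k)\int_pg^2+8d^2$. The expected integral of $g^2$ over all grid lines in this direction is $\|g\|_2^2/h$. Sum over the gates and the two directions.

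(b) Use the direction of $u$, and put $f(x)=\varphi(c(x))/\mathrm{length}(c(x))$ inside the discs and $f=0$ elsewhere. Then $|f|\le g$, and $|\varphi(I)-\int_If|\le4d$ for every segment $I$ in this direction. Replacing $\varphi(I)$ by $\int_If$ accounts for the term $O_{\delta,s_J}(1)$. After this replacement, $\Delta_{s_ju}\varphi$ is obtained from $f$ by the Fourier multiplier $(e^{i\ell\omega}-2+e^{-i\ell\omega})/(i\omega)$. Here $\ell=s_j|u|$, and $\omega$ is the component of the frequency along $u$. The modulus of the multiplier is at most $\ell\min(\ell|\omega|,4/(\ell|\omega|))$. The squares of these minima have a bounded sum over $j$, so Plancherel's theorem gives the bound $O(\|f\|_2^2)=O(N)$.
\end{proof}

All our meshes will come from a finite set depending only on $d$ and $\delta$. Since $N\ge\delta R$ is large, the additive terms are negligible. By Cauchy--Schwarz, a grid with $\sum_p\deg(p)^2=O(N/k)$ has $\sum_Q\per(Q)^2=O(N)$.

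\subsection{Cells, boxes and tiles}

To \emph{insert the ports} of a square, take each of its gates, subdivide the edges crossing it, and contract the new vertices along the gate into one vertex, its \emph{port}. A gate that no edge crosses gets an isolated port. This preserves planarity, and adjacent squares share the ports on their common side. A labeling of the new multigraph restricts to a labeling of the old one of no greater cost.

Let $M=O_\delta(1)$ bound the number of squares of mesh $h_1$ in $\Omega$. Put $\tau=\delta^2/(kM)$ and $h_2=\min(h_1/k,\,r(\tau^2/k))$. By Markov's inequality, we can fix grids of meshes $h_1$ and $h_2$ such that, for $i=1,2$, grid $i$ has $\sum_p\deg(p)^2=O(N/k)$, and only $O(N/k)$ vertices lie within $2h_i/k$ of its lines.

\medskip\noindent{\bf Cells.}
These are the squares of the first grid that meet the disc of radius $1/h_1$ about the origin. Insert their ports. Let $V_C$ be the set of vertices of $X$ in the cell $C$, and put $t_C=\lfloor\psi|V_C|\rfloor+1$. As $|V_C|\le k^{-7}N$, we have
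\begin{equation}\label{eq:tC}
\sum_Ct_C^2=O(N/k^2).
\end{equation}
Choose $S_C\subseteq V_C$ maximizing $\psi|S|-|\partial S|$, and call it the \emph{dust} of $C$. Then $|\partial S_C|\le\psi|S_C|\le t_C$. Delete $S_C$ and its incident edges, all of which now lie in $C$.

For a square $Q$ contained in a cell, let $Y_Q$ be what now lies in $Q$, with the ports of $Q$ inserted but not those of smaller squares. Comparing $S_C$ with $S_C\cup S$ shows that
\begin{equation}\label{eq:expand}
\text{at least $\psi|S|$ edges of $Y_C$ leave any set $S\subseteq V_C\setminus S_C$.}
\end{equation}

\noindent{\bf Boxes.}
These are the squares $B$ of the second grid that lie in the interior of a cell and have $\per(B)\le\tau\sqrt N$. Only $O(\tau^{-2})$ squares violate the last condition, and each contains at most $\tau^2N/k$ vertices. So all but $O(N/k)$ vertices lie in boxes.

For each box $B$ and each set $A$ of its ports, fix an integral maximum flow in $Y_B$ from $A$ to the other ports, with unit capacities. These are the \emph{flows of $B$}. There are $O_\delta(1)$ flows in all. An edge of $X$ meets $B$ in at most one segment, so each flow defines a function $\varphi$ as in Claim~\ref{clm:grid}.

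\medskip\noindent{\bf Tiles.}
The \emph{inflow vector} of a flow on a square lists the net flow entering the square at each of its $4k$ ports. Call such a vector \emph{uniform} if it is constant on each side and takes opposite values on opposite sides.

\begin{claim}\label{clm:flat}
There is a grid of mesh $h_3\le h_2/k$, with $1/h_3=O_\delta(1)$ and $\sum_p\deg(p)^2=O(N/k)$, with the following property. Call its squares that lie in the interior of a box \emph{tiles}. There are positive integers $\xi_T\ge\per(T)/k$, with $\sum_T\xi_T^2=O(N/k^2)$, such that the inflow vector on a tile $T$ of each flow of its box is within $\ell_1$-distance $\xi_T$ of a uniform vector.
\end{claim}

\begin{proof}
Take a random grid of mesh $ks$. The endpoints of its gates lie on a uniformly shifted copy of $s\mathbb Z^2$. Let $T$ be a tile and $\varphi$ a flow of its box. Since $\varphi$ is conserved inside the box, there is a function $\Phi$ on the $(k+1)^2$ lattice points of $T$ with $\varphi([x,y])=\Phi(y)-\Phi(x)$. The numbers $\Delta_{su}\varphi(x)$ with $x\pm su\in T$ are the second differences of $\Phi$.

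If the second differences vanish for $u=(1,0)$ and $u=(0,1)$, then $\Phi$ is bilinear. If they also vanish for $u=(1,1)$, then $\Phi$ is affine and the inflow vector is uniform. By linear algebra, the squared $\ell_1$-distance of the inflow vector from the uniform vectors is thus at most $O_\delta(1)$ times the sum of the squared second differences.

Let $\zeta_T$ be the largest such distance over the flows of the box. Then
\[
\E\sum_T\zeta_T^2\le O_\delta(1)\sum_{\varphi,u}s^{-2}\int_\Omega(\Delta_{su}\varphi(x))^2\,dx ,
\]
with a constant independent of $s$. Apply Claim~\ref{clm:grid}(b) with $s_0=h_2/k^2$ and a sufficiently large $J=O_\delta(1)$. For some $s=s_j$, the right side is at most $N/k^2$. By Claim~\ref{clm:grid}(a) and Markov's inequality, some shift has both $\sum_T\zeta_T^2=O(N/k^2)$ and $\sum_p\deg(p)^2=O(N/k)$. Take $\xi_T=\lfloor\zeta_T+\per(T)/k\rfloor+1$.
\end{proof}

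Let $Y$ be the plane multigraph obtained, after deleting the dust, by inserting the ports of all boxes and tiles as well.

For each cell $C$ with $S_C\ne\emptyset$ we create one more tile $T$, the \emph{dust tile} of $C$. It is a separate square with $4k$ ports. Its graph $Y_T$ consists of $X[S_C]$, with one edge from each component to the first port. We attach this edge at a vertex incident to $\partial S_C$, so degrees stay at most $d$. The port has degree at most $t_C$, and we set $\xi_T=t_C$. A dust tile has no flows.

The vertices of $Y_T$ other than ports are the \emph{interior} vertices of $T$. Let $n_T$ be their number. By~\eqref{eq:expand} for ordinary tiles, and by definition for dust tiles, each interior vertex has a path to a port, and
\begin{equation}\label{eq:mass}
\psi\,n_T\le k\xi_T .
\end{equation}
Vertices of $X$ that are interior to no tile are \emph{loose}. There are $O(N/k)$ of them.

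\subsection{The enlarged graph}

The \emph{signature} of a tile $T$ consists of $n_T$, the degrees of the ports in $Y_T$, and the list of inflow vectors of the flows of its box. (The list is empty for a dust tile.) A \emph{twin} of $T$ is a multigraph drawn in a square, with $4k$ ports on the boundary, such that:
\begin{itemize}
\item there are $n_T$ other vertices; they have degree at most $d$, each has a path to a port, and they induce a simple graph, the \emph{interior};
\item the ports have the prescribed degrees;
\item each listed vector is the inflow vector of some flow with unit capacities.
\end{itemize}
The graph $Y_T$ is itself a twin. Let $e^{w(T)}$ be the number of types of interiors of twins, and fix one representative twin for each. The \emph{weight} $w(T)$ depends only on the signature, and $w(T)\le\beta n_T$.

Choose $R'$ with $\sqrt{R'}D(R')\le\gamma+\delta$, as large as we wish in terms of $R$. Put $L=\lfloor\sqrt{R'/R}\rfloor$, so that $L^2R\le R'\le(1+\delta)L^2R$.

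A \emph{ring of multiplicity $t$} on a square joins every two cyclically consecutive ports by $t$ parallel edges, drawn just inside the boundary. It can route any inflow vector with sum zero and $\ell_1$-norm at most $t$. If the ports do not all have the same label, at least $t$ of its edges are bichromatic.

\begin{construction}
The \emph{array} of a tile $T$ consists of $L\times L$ squares, called \emph{slots}. Adjacent slots share the ports on their common side. Each slot contains a representative twin of $T$ and a ring of multiplicity $\xi_T$. On each outer side, merge the $Lk$ ports, in consecutive groups of $L$, into $k$ \emph{outer ports}. Add a ring of multiplicity $L\xi_T$ on the outer ports.

The plane multigraph $Z$ is obtained from $Y$ as follows.
\begin{enumerate}
\item Replace the contents of each ordinary tile by its array, identifying the outer ports with the ports of the tile.
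\item Replace each edge outside the tiles by $L$ parallel edges.
\item Add a ring of multiplicity $Lt_C$ on each cell $C$.
\item Draw the array of the dust tile of $C$ in a face inside $C$, and identify one of its outer ports with a port of $C$.
\end{enumerate}
A \emph{filling} is a choice of the representative twin in every slot.
\end{construction}

The vertices of $Z$ that are not interior to a slot form the \emph{skeleton}. Their degrees do not depend on the filling.

\begin{claim}\label{clm:Z}
(a) The squared degrees of the skeleton vertices sum to $O(L^2N/k)$.

(b) For every filling, box $B$ and flow of $B$, the part of $Z$ in $B$ carries a unit-capacity flow whose inflow vector is $L$ times as large.
\end{claim}

\begin{proof}
(a) Loose vertices have degree at most $dL$. The unmerged ports in the array of $T$ contribute $O(L^2)(\sum_p\deg(p)^2+k\xi_T^2)$, where $p$ runs over the gates of $T$; for a dust tile the first term is replaced by $\xi_T^2$. An outer port merges at most $\lceil L/k\rceil$ copies of each port of one side, so it has degree $O(L\xi_T)$ within the array. A port $p$ of $Y$ has, in addition, $O(L\deg(p))$ edges from step 2, and $O(Lt_C)$ ring edges from each cell $C$ of which it is a port. Now sum, using~\eqref{eq:tC} and the bounds for the three grids.

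(b) Outside the tiles, multiply the flow by $L$. Let $f$ be its inflow vector on a tile $T$, and let $g$ be uniform with $\|f-g\|_1\le\xi_T$. In each slot the twin routes $f$ and the ring routes $g-f$, so the slot routes $g$. Since $g$ is uniform, these flows cancel at shared ports and give the inflow vector $Lg$ at the outer ports. The outer ring routes $L(f-g)$.
\end{proof}

To obtain a simple graph $\widehat Z$ of degree at most $d$, replace each skeleton vertex of degree $\Delta$ by a wall of order $\Delta$. Extend each column at the top by one new vertex, and attach the $\Delta$ edge-ends to these new vertices in their cyclic order. The edge-ends of a given slot use the same attachment vertices in every filling. The graph $\widehat Z$ is planar. By Claim~\ref{clm:Z}(a) it has $O(L^2N/k)$ wall vertices, so
\[
|\widehat Z|\le(1+O(1/k))L^2N .
\]

\subsection{Cutting the enlarged graph}

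A piece of a cut of $\widehat Z$ \emph{holds} a slot if it contains all interior vertices and interior edges of the slot. The weight of a slot is the weight of its tile.

\begin{claim}\label{clm:light}
For some filling, $\widehat Z$ has a cut $F$ with $|F|\le(\gamma+O(\delta))LN/\sqrt R$ in which every piece holds slots of total weight at most $(1+2\delta)R'$.
\end{claim}

\begin{proof}
The disjoint union of the graphs $\widehat Z$ over all fillings has a cut of rate at most $(\gamma+\delta)/\sqrt{R'}$ leaving at most $e^{R'}$ types. By Markov's inequality, at least a $\delta/2$ fraction of the fillings lose at most $(\gamma+O(\delta))LN/\sqrt R$ edges. We show that a smaller fraction have a piece violating the weight bound.

The \emph{position} of a wall vertex is the vertex itself, and that of an interior vertex is its slot. Fix a labeled copy $P$ of each of the types, with a rooted spanning tree. Describe an occurrence of $P$ as a piece by the set of slots it holds and the position of each vertex. There are $2^{O_\delta(L^2)}$ sets of slots, and at most $|\widehat Z|$ positions for the root. We determine the other positions along the tree, whose edges are of three kinds.
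\begin{itemize}
\item An edge of a twin that is incident to a port. The graph $\widehat Z$ has only $O_\delta(L^2\sqrt N)$ such edges, and each leaves $O(N)$ options for the next position. Specifying which tree edges are of this kind, and these options, takes $\exp(O_\delta(L^2\sqrt N\log N))$ choices.
\item Any other edge at a wall vertex. It is present in every filling, so there are at most three options. There are $O(L^2N/k)$ such edges.
\item An interior edge of a slot. It does not change the position.
\end{itemize}
Since $L^2N/k\le\delta^2R'$ and $N$ is large, there are at most $e^{(1+\delta)R'}$ descriptions in all, including the choice of $P$.

A description determines the type of the interior of each held slot. If these slots have total weight above $(1+2\delta)R'$, it is consistent with at most an $e^{-(1+2\delta)R'}$ fraction of the fillings. A union bound gives the fraction $e^{-\delta R'}<\delta/2$.
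\end{proof}

Fix this filling and cut. Define a labeling $\chi$ of $Z$ whose labels are the pieces. An interior vertex gets its own piece. A skeleton vertex gets the piece containing an uncut row of its wall, if there is one, and any label otherwise.

The cost of $\chi$ is at most $|F|$. Indeed, a wall of order $\Delta$ with no uncut row contains at least $\Delta$ edges of $F$, which pay for all edges at that vertex. Every other bichromatic edge extends, along columns, to a path between different pieces. These paths are edge-disjoint and avoid the walls just used, and each contains an edge of $F$.

\subsection{Returning to the core}

Let $y_C$ be the number of bichromatic edges of $Z$ in the cell $C$, including its ring and its dust array. A cell is \emph{whole} if all its ports have the same label, called the label of the cell. Otherwise it is \emph{split}. A split cell has $y_C\ge Lt_C\ge L\psi|V_C|$. So the split cells contain at most $|F|/(L\psi)=O(N/k^2)$ vertices of $X$ in total.

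\begin{claim}\label{clm:weight}
For each label $\ell$, the tiles of the whole cells with label $\ell$ have total weight at most $(1+O(\delta))R$.
\end{claim}

\begin{proof}
Let $C$ be such a cell. Call a tile of $C$ \emph{bad} if one of its outer ports has a label other than $\ell$. If the dust tile $T$ is bad, its outer ring has at least $Lt_C$ bichromatic edges, so $n_T\le y_C/(L\psi)$.

Let $S$ consist of the interior vertices of the ordinary bad tiles and the loose vertices of $C$ with label other than $\ell$. Let $U$ consist of $S$ and the ports of boxes and tiles in $C$ with label other than $\ell$. An edge of $Y$ that leaves $U$ and lies outside the tiles gives $L$ bichromatic edges of $Z$. A tile $T$ contains at most $\per(T)\le k\xi_T$ edges leaving $U$. If it contains any, its ports do not all have the same label, so its outer ring has at least $L\xi_T$ bichromatic edges. Hence at most $ky_C/L$ edges of $Y$ leave $U$. The edges of $Y_C$ leaving $S$ correspond to edge-disjoint paths of $Y$ that leave $U$. So~\eqref{eq:expand} gives $|S|\le ky_C/(L\psi)$. Altogether, the slots of bad tiles in $C$ have $O(kLy_C/\psi)$ interior vertices.

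Now let $T$ be a tile that is not bad. The rings in one row of its array form a connected graph containing an outer port. If some port in the row has a label other than $\ell$, these rings contain at least $\xi_T$ bichromatic edges. By~\eqref{eq:mass} the row has $Ln_T\le kL\xi_T/\psi$ interior vertices. So all such rows in $C$ have at most $kLy_C/\psi$ interior vertices.

Every remaining slot is held by the piece $\ell$, unless its twin has a bichromatic edge or an interior edge in $F$. At most $2|F|$ slots are excluded in this way. Summing over the cells with label $\ell$, the slots not held by $\ell$ have
\[
O(kL|F|/\psi)+2|F|N=O(L^2N/k)
\]
interior vertices, as $L$ is large. Since $w(T)\le\beta n_T$, Claim~\ref{clm:light} gives $L^2\sum_Tw(T)\le(1+2\delta)R'+O(L^2N/k)$. Divide by $L^2$.
\end{proof}

\begin{claim}\label{clm:transfer}
For a split cell $C$, the labels of its ports extend to $V_C$, including the dust, at a cost within $C$ of at most $y_C/L+8k\tau\sqrt N+1$.
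\end{claim}

\begin{proof}
Give the dust any single label. This costs at most $t_C$, which is paid for by the $Lt_C$ bichromatic edges in the ring of $C$.

Let $W$ be the part of $Z$ in $C$, without that ring and the dust array. Add a ring of multiplicity one on each box. Every component of $W$ contains a port of $Y$, so we can make $W$ connected and keep it plane by adding $O_\delta(1)$ further edges. Since $L$ is large, fewer than $L$ edges have been added in all.

Start from $\chi$. While some monochromatic component of $W$ contains no port of $C$, give it the label of a neighbor. The cost does not increase, and we end with $v\le4k$ monochromatic components.

Call a face of $W$ a \emph{junction} if its boundary walk uses bichromatic edges at least three times. There are at most $8k$ junctions. To see this, assume $v\ge2$, contract a spanning tree of each monochromatic component, and delete all loops. We get a connected loopless plane multigraph, whose face lengths $|f|\ge2$ satisfy $\sum_f(|f|-2)=2v-4$ by Euler's formula. A face containing $j\ge1$ junctions contributes at least $3j-2\ge j$ to this sum.

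We now label $Y_C$. Outside the boxes, and on their ports, keep the current labels. There, each bichromatic edge of $Y$ corresponds to $L$ bichromatic edges of $W$. In a box that contains a junction, give all vertices other than its ports one label. These boxes cost at most $8k\tau\sqrt N$ in total.

Let $B$ be a box with no junction, and let $W_B$ be the part of $W$ in $B$, including its ring. Let $\Gamma$ be the simple graph whose nodes are the monochromatic components of $W_B$, two nodes being adjacent if an edge joins them. We claim that $\Gamma$ is a tree. Fix adjacent nodes $U,U'$. A face inside the ring uses bichromatic edges zero times or twice, and in the latter case both join the same two nodes. So each such face uses $U$--$U'$ edges an even number of times. The same then holds for each cycle of $W_B$, which is the sum modulo $2$ of the faces inside it. A cycle of $\Gamma$ through $UU'$ would lift to a cycle with exactly one such edge. This proves that $\Gamma$ is a tree.

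Each edge of $\Gamma$ therefore defines a set of bichromatic edges of $W_B$ that separates some set $A$ of ports of $B$ from the others. These sets of edges are disjoint. By Claim~\ref{clm:Z}(b) and the max-flow min-cut theorem, each is at least $L$ times as large as a minimum cut separating $A$ from the other ports in $Y_B$. Delete one such minimum cut from $Y_B$ for each edge of $\Gamma$. Ports with different labels are now separated. So we can label $Y_B$, consistently with its ports, at a cost of at most $1/L$ times the cost in $W_B$. Summing the contributions proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Label $X$ as follows. Outside the cells use $\chi$. In a whole cell give every vertex the label of the cell. In a split cell use Claim~\ref{clm:transfer}. The cost is at most
\[
|F|/L+M(8k\tau\sqrt N+1)\le(\gamma+O(\delta))N/\sqrt R ,
\]
because $kM\tau\sqrt N=\delta^2\sqrt N\le\delta N/\sqrt R$. The bichromatic edges form our cut.

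It remains to count the graphs that can be induced by a label class, over all cores. Such a graph is determined by the following data.
\begin{itemize}
\item The signatures of the tiles in the whole cells with that label. These are $O_\delta(1)$ integers of absolute value $O(N)$, giving $e^{o(R)}$ choices.
\item The types of the interiors of these tiles. Given the signatures, there are $e^{\sum w(T)}\le e^{(1+O(\delta))R}$ choices, by Claim~\ref{clm:weight}.
\item The planar graph induced by the other vertices of the class. They are loose or lie in split cells, so they number $O(N/k)=O(\delta^2R)$. This gives $e^{O(\delta^2R)}$ choices.
\item The edges between these parts. Each leaves an ordinary tile or a dust set, so there are $O_\delta(\sqrt N)$ of them, giving $e^{o(R)}$ choices.
\end{itemize}
Thus there are at most $e^{(1+O(\delta))R}$ such graphs. Each has at most $R/\delta^2$ components, and every piece of our cut is one of these components.
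\end{proof}

\end{document}
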